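\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathscr}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\q}{\mathsf q}
\newcommand{\Q}{\mathsf Q}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}
\begin{frontmatter}
\title{Well-posedness in stochastic extensive form without separation:\\ Sequentialisation and outcome laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
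\begin{abstract}
The well-posedness theorem for stochastic extensive forms, due to Rapsch and based on work of Al\'os-Ferrer and Ritzberger, rests on a strong separation axiom and produces outcomes one scenario at a time. Here the axiom is removed, with no assumption on recall, the number of agents or the order of time. A stochastic pseudo-extensive form is well-posed iff it can be sequentialised, which makes it, after each history, a quotient of an up-discrete and regular extensive form. An optimal bound on the length of the sequentialisation is given. For Borel forms with countably many decisions per outcome, the sequentialisation can be chosen Borel and of one countable length for all scenarios and histories. Consequently, measurable strategies have measurable outcomes and behaviour strategies have canonical outcome laws. If the decisions can be numbered in a Borel way, well-posedness is equivalent to existence and uniqueness in law, and a ``nature'' agent cannot generate Brownian motion in real time, whatever it recalls.
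\end{abstract}
\end{frontmatter}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A game form is well-posed if every strategy profile, started after any history, leads to exactly one outcome. Payoffs and equilibria presuppose this property, and it often fails when time is not well-ordered (see \cite{SS}). Al\'os-Ferrer and Ritzberger characterised it, for their extensive forms, by order properties of the tree (\cite{AR08,AKR}, see also \cite{AR16}). Rapsch carried this over to stochastic extensive forms, in which an exogenous scenario selects one tree of a forest. Such a form is well-posed iff its forest is up-discrete and regular, so that play proceeds along well-ordered chains (\cite{R}, see also \cite{R25}).

This theorem has two limitations. First, it needs the strong separation axiom, by which two outcomes of a scenario always part at a single move. The axiom fails as soon as two action paths have no first point of difference, as happens in the full path space over $\mathbb Q_+$ or $\R_+$. Forms that need not satisfy it are called pseudo-extensive forms. They can be well-posed on forests that are far from up-discrete, and for them \cite{R} classifies only the forests on which \emph{every} form has outcomes. Second, outcomes are obtained scenario by scenario. Their measurability is postulated afterwards, and the theorem does not provide a law of play when agents randomise independently at their information sets.

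The present paper addresses both points. Its leading idea is that a well-order is still present in every well-posed form, although it need not be the order of play. Think of a moderator who asks the agents, one information set after another, what they would choose there. The moderator may ask about information sets that are never reached. If some such procedure always discovers and verifies the outcome, we call it a \emph{sequentialisation}. There are three main results.

First, an arbitrary stochastic pseudo-extensive form is well-posed iff it has a sequentialisation after every history. If outcomes involve at most $\kappa$ decisions, with $\kappa$ infinite, at most $\kappa$ questions are ever asked. An equivalent criterion is that any two outcomes conflict at a common information set and that every partial strategy of size at most $\kappa^+$ is consistent with some outcome (Theorem~\ref{thm:general}).

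Second, and this is the central result, a Borel form with countably many decisions per outcome is well-posed iff it has a \emph{Borel} sequentialisation whose length is \emph{one countable ordinal}, the same for all scenarios, histories and strategies. In the criterion, countable partial strategies then suffice (Theorem~\ref{thm:borel}). Since well-ordered time guarantees well-posedness (\cite[Theorem~3.22]{R}), this can be read as a converse: every well-posed form of this kind is played out by a Borel procedure in countable well-ordered time.

Third, the sequentialisation lets one sample behaviour strategies. For forms with Borel numbered decisions, well-posedness is equivalent to existence and uniqueness in law (Theorem~\ref{thm:law}). It follows that play carries no non-constant continuous martingale (Corollary~\ref{cor:nature}). The case against Brownian ``nature'' agents in \cite[Subsection~3.8]{R} is argued on examples, with perfect recall playing a key role. The corollary gives a general impossibility result that needs no recall.

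Several ideas come from elsewhere. Witsenhausen observed that unique solvability does not imply causality (\cite{Wit}, see \cite{HDC} for the game-theoretic setting). For finitely many parties, unique solvability is studied under the name of process functions (\cite{BCRWZ,BT}), and our conflict condition corresponds to the orthogonality of product bases in \cite{Dou}. The proof of Theorem~\ref{thm:general} is a transfinite version of the guess-and-check bound for decision trees in \cite{BI,HH,Tar}. Functionals determined by countably many queries appear in higher-type computability (see \cite{Nor} and the work of Hartley cited there). Guess-and-check gives neither measurability nor a uniform countable bound, and the Borel theorem uses instead a Baire category argument in the spirit of Lusin's separation theorem. The passage from pathwise uniqueness to uniqueness in law is modelled on \cite{YW}, and its use for martingales on \cite{JY}.

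Two hypotheses remain, and neither concerns the first result. The Borel theorem assumes countably many decisions per outcome. We prove that this follows from well-posedness if the continuum hypothesis fails (Proposition~\ref{prop:CH}), and leave the other case open. We also leave open whether the numbering in the third result always exists. All proofs are collected in the appendix.

\section*{Notation}
\begin{itemize}
\item[--] $\N=\{0,1,\dots\}$; ``countable'' includes ``finite'';
\item[--] $\kappa^+$ = the successor of the cardinal $\kappa$; $\omega_1$ = the first uncountable ordinal, whereas $\omega$ always denotes a scenario;
\item[--] $\tau|\gamma$ = the restriction of a transfinite sequence $\tau$ to the indices below $\gamma$;
\item[--] $\uparrow x$ = the set of nodes containing the node $x$.
\end{itemize}

\section{Questions, answers and records}\label{sec:1}

In this section we recall the setting and express well-posedness in terms of the choices made along outcomes.

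\subsection{Preliminaries: Stochastic pseudo-extensive forms}

Throughout, $\F$ is a stochastic pseudo-extensive form in the sense of \cite[Definition~1.7]{R}, with set of scenarios $\Omega$ and set of agents $I$. Only the following part of its structure is used.

There are a set $W$ of \emph{outcomes} and a family $F$ of subsets of $W$, the \emph{nodes}, which is a forest under $\supseteq$. Its trees are indexed by $\Omega$, and their roots $W_\omega$ partition $W$. The maximal chains of $F$ are exactly the sets $\{x\in F\mid w\in x\}$, one for each $w\in W$. A \emph{move} is a non-terminal node.

Each agent $i$ has a set $\mf P^i$ of (endogenous) \emph{information sets}. Each $\mf p\in\mf P^i$ has a domain $D_{\mf p}\subseteq\Omega$, namely the set of scenarios in which some move belongs to $\mf p$, and a non-empty set $A^i(\mf p)$ of available \emph{choices}, which are subsets of $W$. Every move at which $i$ is active belongs to exactly one $\mf p\in\mf P^i$. By Axioms~1 and~4, the definition of availability, Proposition~1.8 and Lemma~1.11 in \cite{R}, the following hold.
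\begin{enumerate}
\item[(P1)] On each $W_\omega$, two choices in $A^i(\mf p)$ are equal or disjoint.
\item[(P2)] If the move $x$ belongs to $\mf p$, then every node $y\subsetneq x$ lies in some choice in $A^i(\mf p)$, and $x$ lies in none.
\item[(P3)] Distinct comparable moves never belong to the same information set.
\end{enumerate}
$\F$ is a stochastic \emph{extensive} form if it satisfies \emph{strong separation} (Axiom~3' in \cite{R}): any two disjoint nodes of a tree lie in choices that are disjoint on this tree and available to one agent at one move containing both nodes. Forms with a single scenario are called \emph{classical}.

A \emph{strategy profile} $s$ selects a choice $s^i(\mf p)\in A^i(\mf p)$ for all $i$ and $\mf p$. A \emph{history} is a non-empty, non-maximal, upward closed chain $h$ of nodes. It lies in one tree, whose index is the \emph{scenario of $h$}. An outcome $w\in\bigcap h$ is \emph{compatible with $s$ given $h$} if it lies in every choice that $s$ prescribes at a move $x$ with $w\in x\subseteq\bigcap h$. We call $\F$ \emph{well-posed} if for all $s$ and $h$ there is exactly one such outcome, denoted by $\Out(s\mid h)$. Definition~3.7 in \cite{R} has two further clauses. Every $w\in\bigcap h$ must be compatible with some profile, and the choices prescribed along $\Out(s\mid h)$ must single out this outcome. As choices extend over several scenarios, we read the last clause within $\bigcap h$. Both clauses are then automatic (Lemma~\ref{lem:criterion}).

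The theorem to be extended reads as follows. A forest is \emph{up-discrete} if every non-empty chain has a maximum, and \emph{regular} if $\uparrow x\setminus\{x\}$ has an infimum for every non-root $x$.

\begin{thm}[{\cite[Theorem~3.11, Corollary~3.13]{R}}]\label{thm:R}
$\F$ is well-posed iff its restriction to each scenario is. A stochastic extensive form is well-posed iff its forest is up-discrete and regular.
\end{thm}

\subsection{Records}

A \emph{question} is a triple $q=(i,\mf p,\omega)$ with $\mf p\in\mf P^i$ and $\omega\in D_{\mf p}$. The \emph{answers} to $q$ are the pairs $(q,c\cap W_\omega)$ with $c\in A^i(\mf p)$. We say that an answer contains an outcome if its second entry does. Let $Q$ and $B$ be the sets of all questions and answers, $\q\colon B\to Q$ the projection, and $Q_h$ the set of questions in the scenario of $h$. Two answers \emph{conflict} if they are distinct answers to the same question. A set of answers is \emph{consistent} if it has no conflict, and two sets are consistent with each other if their union is consistent. A profile $s$ gives one answer $s(q)$ to each question $q$.

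A \emph{decision} is a pair $(i,x)$ with $i$ active at the move $x$. Its question is $(i,\mf p,\omega)$, where $x$ belongs to $\mf p$ and lies in the tree of $\omega$. It is a decision \emph{of $w$} if $w\in x$, and it is \emph{after $h$} if $x\subseteq\bigcap h$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Every question has at least two answers. Distinct decisions of an outcome have distinct questions.
\item At each decision $(i,x)$ of $w$, exactly one answer contains $w$. This answer is the same for all outcomes in a node $y\subsetneq x$.
\item Every consistent set of answers from one scenario is given by some strategy profile.
\end{enumerate}
\end{lemma}

The \emph{record} $r_h(w)$ of $w\in\bigcap h$ is the set of answers containing $w$ at its decisions after $h$. It is consistent, and $w$ is compatible with $s$ given $h$ iff $s$ gives all answers in $r_h(w)$. We say that $w$ is consistent, or conflicts, with a set of answers if its record does.

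\begin{definition}
$\F$ is \emph{exclusive} if, for every history $h$, the records of any two distinct outcomes in $\bigcap h$ conflict. For a cardinal $\lambda$, it is \emph{$\lambda$-saturated} if, for every $h$, every consistent set of at most $\lambda$ answers to questions in $Q_h$ is consistent with some outcome in $\bigcap h$.
\end{definition}

\begin{lemma}\label{lem:criterion}
$\F$ is well-posed iff it is exclusive and $\lambda$-saturated for all $\lambda$. In this case, the two further clauses of \cite[Definition~3.7]{R} hold.
\end{lemma}

This lemma only rephrases the definition. The next section shows how small $\lambda$ can be taken, and what structure well-posedness forces.

\section{Sequentialisation}\label{sec:2}

We first treat arbitrary forms, then Borel forms, and finally give examples that delimit the results.

\subsection{Definition: Protocols}

Adjoin a dummy question $*$ with the single answer $*$, and write $Q_*$ and $B_*$ for the enlarged sets. Dummy entries are ignored when a sequence is regarded as a set of answers.

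\begin{definition}
Let $h$ be a history and $\alpha$ an ordinal. A \emph{protocol of length $\alpha$ given $h$} is a family of maps $\Q_\gamma\colon B_*^\gamma\to Q_h\cup\{*\}$, $\gamma<\alpha$, such that $\Q_\gamma(\theta)$ is $*$ or a question not answered in $\theta$. A \emph{transcript} is a sequence $\tau\in B_*^\alpha$ with $\q(\tau_\gamma)=\Q_\gamma(\tau|\gamma)$ for all $\gamma<\alpha$.

The protocol is a \emph{sequentialisation} if every transcript $\tau$ contains the record of one outcome $\Phi(\tau)\in\bigcap h$ and conflicts with all other outcomes in $\bigcap h$.
\end{definition}

Only the values of $\Q_\gamma$ on initial pieces of transcripts matter, and we put $\Q_\gamma=*$ elsewhere. Every profile generates one transcript by recursion. Conversely, every transcript is consistent and hence generated by some profile. A protocol is itself an extensive form, in which an agent is told nothing but the question.

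\begin{proposition}\label{prop:cover}
The transcripts of a protocol are the outcomes of an up-discrete and regular classical extensive form, whose information sets are the questions that can be asked and whose choices are their answers. For a sequentialisation, $\Phi$ is onto $\bigcap h$ and maps the outcome of any profile $s$ in this form to the unique outcome compatible with $s$ given $h$ in $\F$.
\end{proposition}

In this sense, a sequentialisation exhibits $\F$ after $h$ as a quotient of a form covered by Theorem~\ref{thm:R}.

\subsection{The general classification}

\begin{thm}\label{thm:general}
Let $\F$ be any stochastic pseudo-extensive form, and let $\kappa$ be an infinite cardinal such that every outcome has at most $\kappa$ decisions. The following statements are equivalent:
\begin{enumerate}
\item $\F$ is well-posed.
\item $\F$ is exclusive and $\kappa^+$-saturated.
\item Given every history, there is a sequentialisation of length $\kappa^+$ each of whose transcripts has at most $\kappa$ non-dummy entries.
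\item Given every history, there is a sequentialisation.
\end{enumerate}
\end{thm}

Thus up-discreteness and regularity continue to govern well-posedness when strong separation is dropped. They are now properties of a covering tree. The number of information sets, which can be far larger than $\kappa$, does not enter the bounds.

\subsection{Borel forms}

Theorem~\ref{thm:general} chooses a protocol separately for each history. For probabilistic purposes one needs a measurable choice and a common countable length.

\begin{definition}
$\F$ is \emph{Borel} if $W$, $Q$ and $B$ are standard Borel spaces and the histories are parametrised by a surjection $z\mapsto h_z$ from a standard Borel space $Z$, such that the map $\q$ and the sets
\[
\{(z,q)\mid q\in Q_{h_z}\},\qquad V=\{(z,w)\mid w\in\textstyle\bigcap h_z\},\qquad \{(z,w,b)\in V\times B\mid b\in r_{h_z}(w)\}
\]
are Borel. $\F$ is \emph{countable} if every outcome has countably many decisions.

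A \emph{Borel protocol} is a family of protocols given $h_z$, $z\in Z$, of one countable length, whose maps $(z,\theta)\mapsto\Q_\gamma(z,\theta)$ are Borel. It is a \emph{Borel sequentialisation} if all its members are sequentialisations and $(z,\tau)\mapsto\Phi(z,\tau)$ is Borel.
\end{definition}

A countable form may have a continuum of scenarios, information sets and choices. For instance, take an action path form (\cite[Section~2]{R}) with $W=\Omega\times\A^\T$, where $\Omega$ is standard Borel, $\T$ is any countable total order with a minimum, and each agent's action space is Polish with at least two points. Suppose that at time $t$ each agent observes the value of a Borel surjection from $\A^{[0,t)}$ onto a standard Borel space. This form is Borel and countable. Its histories are parametrised by an outcome and a non-empty initial segment of $\T$.

The key step uses exclusivity alone.

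\begin{thm}\label{thm:identify}
A countable Borel form is exclusive iff it has a Borel protocol each of whose transcripts, given $h_z$, is consistent with at most one outcome in $\bigcap h_z$. In this case there is a Borel map $\Phi$ of $(z,\tau)$ that returns this outcome whenever it exists.
\end{thm}

\begin{thm}\label{thm:borel}
For a countable Borel stochastic pseudo-extensive form $\F$, the following statements are equivalent:
\begin{enumerate}
\item $\F$ is well-posed.
\item $\F$ is exclusive and $\aleph_0$-saturated.
\item $\F$ has a Borel sequentialisation.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor:measurable}
Let $\F$ be countable, Borel and well-posed. If a profile $s$, seen as a map $Q\to B$, is Borel or universally measurable, then so is $z\mapsto\Out(s\mid h_z)$.
\end{corollary}

For such profiles, outcomes are therefore random variables as soon as the starting history is one. Measurability of this kind is assumed in \cite[Definition~3.15]{R}. The countability hypothesis is, at least consistently, redundant.

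\begin{proposition}\label{prop:CH}
If $2^{\aleph_0}>\aleph_1$, every well-posed Borel form is countable. In that case, a Borel form is well-posed iff it has a Borel sequentialisation.
\end{proposition}

\subsection{Simple examples}

All three examples have one agent and one scenario. The first shows that questions off the path of play cannot be avoided, and that the forest alone does not decide well-posedness.

\begin{example}\label{ex:off}
Consider the action path form with $\T=\{0\}\cup\{2^{-n}\mid n\in\N\}$, in which the action at time $0$ is fixed and an action $a_n\in\{0,1\}$ is chosen at time $2^{-n}$. Let $N(a)$ be the largest $k$ such that $a=(a_n)_n$ contains infinitely many blocks of $k$ consecutive ones, and $N(a)=0$ if there is no largest $k$. Then $N$ is Borel, onto $\N$ and invariant under finite changes. So $N(a)$ is determined by the past at every positive time. At time $2^{-n}$, the agent is told only whether $N(a)=n$.

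This countable Borel form is well-posed, although its forest is not up-discrete. Every sequentialisation given the root asks, for some profile, a question that the outcome does not meet. With perfect information, the same forest gives an ill-posed form.
\end{example}

The second example shows that the bounds on the length are optimal.

\begin{example}\label{ex:length}
Let $0<\alpha<\kappa^+$ and $|\A|>\kappa$. The action path form on $\A^\alpha$ with perfect information is well-posed, and every sequentialisation given the root has length at least $\alpha$. Hence no ordinal below $\kappa^+$ serves for all forms in Theorem~\ref{thm:general}. Taking $\kappa=\aleph_0$ and $\A=\R$, no countable ordinal serves for all forms in Theorem~\ref{thm:borel}.
\end{example}

The third shows that $\aleph_0$-saturation does not suffice for countable forms that are not Borel.

\begin{example}\label{ex:omega1}
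Let $W$ be the set of subsets of $\omega_1$ that are order isomorphic to $\N$. For each countable limit ordinal $\lambda$, fix a bijection $e_\lambda\colon\N\to\lambda$. If $\sup w=\lambda$, let $x_n(w)$ be the set of $w'\in W$ with $\sup w'=\lambda$ that agree with $w$ at $e_\lambda(k)$ for all $k\ge n$. The nodes are $W$ and all $x_n(w)$. For each $\xi<\omega_1$ there are two choices,
\[
\{w\mid \xi\in w\}\qquad\text{and}\qquad\{w\mid \xi<\sup w,\ \xi\notin w\}.
\]
This defines a countable pseudo-extensive form that is exclusive and $\aleph_0$-saturated, but not well-posed.
\end{example}

\section{Well-posedness in law}\label{sec:3}

When information sets are uncountably many, one cannot simply draw all their answers independently in advance. Aumann's construction in \cite{Aum} uses one random variable per stage, which requires well-ordered play in which each information set has its own stage. We show that well-posedness can replace both requirements.

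\subsection{Behaviour profiles}

Let $\F$ be Borel. A \emph{behaviour profile} is a Borel probability kernel $\beta$ from $Q$ to $B$ such that $\beta(q)$ is concentrated on the answers to $q$. Put $\beta(*)=\delta_*$. Questions include the scenario, so $\beta$ may depend on it. Adaptedness to exogenous information can be imposed in addition and plays no role below.

There is a Borel map $\psi\colon Q_*\times[0,1]\to B_*$ such that $\psi(q,U)$ has law $\beta(q)$ for uniform $U$ (\cite[Lemma~3.22]{Kal}). \emph{Sampling} a Borel protocol at $z$ means putting $\tau_\gamma=\psi(\Q_\gamma(z,\tau|\gamma),U_\gamma)$, with independent uniform $U_\gamma$. To compare this with the order of play, we use the following notion.

\begin{definition}
A \emph{random list} is a countable family of $B_*$-valued random variables $b_n$, together with a random strict total order $\prec$ on $\{n\mid b_n\ne*\}$, such that the non-dummy entries have distinct questions and the sets $\{m\prec n\}$ are events. The \emph{past} of $n$ is the $\sigma$-algebra $\ms G_n$ generated by $\q(b_n)$, the events $\{m\prec n\}$ and $\{k\prec m\prec n\}$, and the restrictions of $b_m$ to $\{m\prec n\}$, for all $k,m$. The list \emph{follows} $\beta$ if, for every $n$, the conditional law of $b_n$ given $\ms G_n$ is $\beta(\q(b_n))$.
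\end{definition}

The order $\prec$ need not be a well-order. A sampled transcript, ordered by its stages, is a list following $\beta$. \emph{Running a protocol against a list} means taking $\tau_\gamma=b_n$ if the question asked at stage $\gamma$ is $\q(b_n)\neq *$, and sampling the answer if there is no such $n$. Here the $U_\gamma$ are independent of the list. The resulting transcript is almost surely consistent with the list.

\begin{lemma}\label{lem:resample}
Running a Borel protocol against a list that follows $\beta$ gives a transcript with the same law as sampling the protocol.
\end{lemma}

The point is that the protocol may look up a late entry of the list first, and use it to decide which early entry to look up next.

\subsection{Existence and uniqueness in law}

Let $\nu$ be a map from decisions to $\N$ that is injective on the decisions of each outcome. For $(z,w)\in V$, let $b_n(z,w)$ be the answer of $w$ at its decision with number $n$ after $h_z$, and $*$ if there is none. Write $m\prec n$ if decision $m$ is made at a strictly earlier (that is, larger) move than decision $n$, or at the same move with $m<n$.

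\begin{definition}
A Borel form is \emph{numbered} if it is equipped with such a $\nu$ for which all maps $b_n$ and all sets $\{m\prec n\}$ are Borel on $V$. An \emph{outcome law of $\beta$ given $h_z$} is a probability measure on $\bigcap h_z$ under which the list $(b_n(z,\cdot))_n$ follows $\beta$.
\end{definition}

So each decision is drawn from $\beta$, given what happened before. The action path forms described above are numbered by any enumeration of $I\times\T$. In general, an information set may be met under different numbers.

\begin{thm}\label{thm:law}
Let $\F$ be a countable Borel form that has at least one behaviour profile.
\begin{enumerate}
\item Let $\F$ be well-posed, and let $\mu^\beta_z$ be the law of $\Phi(z,\tau)$ when a Borel sequentialisation is sampled. Then $z\mapsto\mu_z^\beta$ is a Borel kernel that does not depend on the sequentialisation.
\item Let $\F$ be numbered. Then $\F$ is exclusive iff every behaviour profile has at most one outcome law given every history.
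\item Let $\F$ be numbered. Then $\F$ is well-posed iff every behaviour profile has exactly one outcome law given every history. This law is $\mu_z^\beta$.
\end{enumerate}
\end{thm}

\subsection{Discussion on nature representations}

Let $\F$ be numbered and fix $z$. A \emph{clock} is a Borel map $t\colon Q\to\R_+$ such that, with $t(*)=\infty$ and $t_n=t(\q(b_n))$, the relation $m\prec n$ implies $t_m\le t_n$. Let $\ms H_u$ be generated by the events $\{t_n\le u\}$ and the restrictions to them of $b_n$ and $\{m\prec n\}$. The \emph{filtration of play} is the usual augmentation of $(\ms H_u)_{u\ge0}$.

\begin{corollary}\label{cor:nature}
Let $\F$ be numbered and exclusive, for instance well-posed. For any clock and under any outcome law of any behaviour profile, every continuous local martingale in the filtration of play is constant in time.
\end{corollary}

In particular, let a ``nature'' agent choose a real number at each time in $\mathbb Q_+$, with Borel observations of its past as described above. The filtration of play is then generated by the action path. If the form is well-posed, no behaviour profile makes this path a Brownian motion, regardless of what the agent remembers. The agent could be allowed to draw a whole Brownian path at time $0$, but that path would not be a martingale in the filtration of play.

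\section*{Conclusion}
\addcontentsline{toc}{section}{Conclusion}

The order-theoretic explanation of well-posedness does not depend on strong separation. Every well-posed pseudo-extensive form is, after each history, a quotient of an up-discrete and regular one, at the price of questions that play itself may never ask. For countable Borel forms the covering is Borel and has countable height. This turns scenario-wise well-posedness into a statement about random variables and their laws. It remains open whether well-posed Borel forms are countable under the continuum hypothesis, and whether well-posed countable Borel forms can always be numbered.

\begin{thebibliography}{99}
\bibitem{AKR} C.~Al\'os-Ferrer, J.~Kern, K.~Ritzberger. Comment on ``Trees and extensive forms''. \emph{J. Econom. Theory} 146 (2011), 2165--2168.
\bibitem{AR08} C.~Al\'os-Ferrer, K.~Ritzberger. Trees and extensive forms. \emph{J. Econom. Theory} 143 (2008), 216--250.
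\bibitem{AR16} C.~Al\'os-Ferrer, K.~Ritzberger. \emph{The Theory of Extensive Form Games}. Springer, 2016.
\bibitem{Aum} R.~J.~Aumann. Mixed and behavior strategies in infinite extensive games. In \emph{Advances in Game Theory}, Princeton University Press, 1964, 627--650.
\bibitem{BCRWZ} \"A.~Baumeler, F.~Costa, T.~C.~Ralph, S.~Wolf, M.~Zych. Reversible time travel with freedom of choice. arXiv:1703.00779.
\bibitem{BT} \"A.~Baumeler, E.~Tselentis. Equivalence of grandfather and information antinomy under intervention. arXiv:2004.12921.
\bibitem{BI} M.~Blum, R.~Impagliazzo. Generic oracles and oracle classes. \emph{Proc. 28th FOCS} (1987), 118--126.
\bibitem{Dou} H.~Dourdent et al. Paradox-free classical non-causality and unambiguous non-locality without entanglement are equivalent. arXiv:2512.23599.
\bibitem{HH} J.~Hartmanis, L.~A.~Hemachandra. One-way functions and the nonisomorphism of NP-complete sets. \emph{Theoret. Comput. Sci.} 81 (1991), 155--163.
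\bibitem{HDC} B.~Heymann, M.~De~Lara, J.-P.~Chancelier. Kuhn's equivalence theorem for games in product form. arXiv:2104.05249.
\bibitem{JY} J.~Jacod, M.~Yor. \'Etude des solutions extr\'emales et repr\'esentation int\'egrale des solutions pour certains probl\`emes de martingales. \emph{Z. Wahrsch. Verw. Gebiete} 38 (1977), 83--125.
\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.
\bibitem{Kec} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{Nor} D.~Normann. Computability and non-monotone induction. arXiv:2006.03389.
\bibitem{R} E.~E.~Rapsch. Decision making in stochastic extensive form II: Stochastic extensive forms and games. arXiv:2411.17587, 2024.
\bibitem{R25} E.~E.~Rapsch. \emph{On the Foundations of Dynamic Games and Probability: Decision Making in Stochastic Extensive Form}. Dissertation, TU Berlin, 2025. arXiv:2508.04752.
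\bibitem{SS} L.~K.~Simon, M.~B.~Stinchcombe. Extensive form games in continuous time: Pure strategies. \emph{Econometrica} 57 (1989), 1171--1214.
\bibitem{Tar} G.~Tardos. Query complexity, or why is it difficult to separate $\mathrm{NP}^A\cap\mathrm{coNP}^A$ from $\mathrm P^A$ by random oracles $A$? \emph{Combinatorica} 9 (1989), 385--392.
\bibitem{Wit} H.~S.~Witsenhausen. On information structures, feedback and causality. \emph{SIAM J. Control} 9 (1971), 149--160.
\bibitem{YW} T.~Yamada, S.~Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Section~\ref{sec:1}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $(i,x)$ be a decision and $w\in x$. The nodes containing $w$ form a maximal chain, whereas $\uparrow x$ is not maximal. So $w$ lies in a node $y\subsetneq x$. By (P2), every such $y$ lies in an available choice, and by (P1) this choice is unique on the tree. This gives Part~2. It also shows that the answers cover $x$, while by (P2) no single answer does. As every question belongs to some decision, every question has at least two answers. The rest of Part~1 is (P3).

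For Part~3, note that distinct questions of one scenario have distinct pairs $(i,\mf p)$. For each given answer select a choice that induces it, and choose arbitrarily at all other information sets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
A profile $s$ answers every question in $Q_h$. Hence $w$ is compatible with $s$ given $h$ iff $w$ is consistent with $\{s(q)\mid q\in Q_h\}$. By Lemma~\ref{lem:basic}(3), existence of compatible outcomes is therefore equivalent to saturation for all $\lambda$. Two outcomes are compatible with a common profile iff their records are consistent with each other. So uniqueness is equivalent to exclusivity.

Every $w\in\bigcap h$ is compatible with a profile giving the answers in $r_h(w)$. If $w=\Out(s\mid h)$ and $w'\in\bigcap h\setminus\{w\}$, the two records conflict at some question. By (P1), the choice of $s$ at this question excludes $w'$.
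\end{proof}

The following lemma is needed for Section~\ref{sec:3}. It says that a deviation does not affect the past.

\begin{lemma}\label{lem:deviation}
Let $\F$ be well-posed, and let $s,s'$ agree on $Q_h\setminus\{q\}$. Suppose that $w=\Out(s\mid h)$ has a decision $(i,x)$ after $h$ with question $q$. Then $w'=\Out(s'\mid h)$ lies in $x$. Moreover, $w$ and $w'$ give the same answers at all decisions after $h$, other than $(i,x)$, whose move contains $x$.
\end{lemma}

\begin{proof}
Let $w''=\Out(s'\mid{\uparrow x})\in x$. At its decisions at moves $y\subseteq x$, it follows $s'$. Its other decisions after $h$ are at moves $y\supsetneq x$. By Lemma~\ref{lem:basic}, their questions differ from $q$ and $w''$ answers them as $w$ does, hence as $s'$ does. By uniqueness, $w''=w'$. The decisions $(j,x)$ with $j\ne i$ also have questions different from $q$, which completes the proof.
\end{proof}

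\subsection{Section~\ref{sec:2}}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Take as nodes the sets $[\tau|\gamma]$ of transcripts extending $\tau|\gamma$, for transcripts $\tau$ and $\gamma\le\alpha$. Every initial piece extends to a transcript, so every chain of nodes has a common element. The maximal chains are thus the families $\{[\tau|\gamma]\mid\gamma\le\alpha\}$, one for each $\tau$. This gives an up-discrete decision tree. Let $x=[\tau|\gamma]$ with $\gamma>0$ minimal. Then $\uparrow x\setminus\{x\}$ has a minimum if $\gamma$ is a successor, and has infimum $x$ if $\gamma$ is a limit. So the tree is regular.

The elements of a move first differ at one stage, where they all answer the same non-dummy question. We say that this question is asked at the move. For an answer $b$ to a question that can be asked, let $c_b$ be the set of transcripts containing $b$, and let it be a choice of the agent named in $\q(b)$. Since $\q(b)$ has another answer, $[\tau|\gamma]\subseteq c_b$ iff $b$ occurs in $\tau|\gamma$. Hence $c_b$ is available exactly at the moves where $\q(b)$ is asked.

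At each move one agent is active, and the available choices are disjoint and split the move into its immediate successors. This gives Axioms~1, 2 and~4 of \cite[Definition~1.7]{R}. Two disjoint nodes first differ at some stage, which gives strong separation. The remaining axioms are void in the classical case.

The outcome of $s$ in this form is the transcript $\tau$ generated by $s$. For a sequentialisation, $s$ gives all answers in $r_h(\Phi(\tau))\subseteq\tau$, while every other outcome conflicts with $\tau$. So $\Phi(\tau)$ is the unique outcome compatible with $s$ given $h$. Finally, $\Phi$ is onto because every record is given by some profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The implication $1\Rightarrow2$ is Lemma~\ref{lem:criterion}, $3\Rightarrow4$ is trivial, and $4\Rightarrow1$ follows from Proposition~\ref{prop:cover}.

(Ad $2\Rightarrow3$): Fix $h$, a well-order of $\bigcap h$, and for each record an enumeration of length at most $\kappa$. The protocol consists of rounds $\eta<\kappa^+$ with $\kappa$ stages each, so its length is $\kappa^+$. Let $\rho_\eta$ be the set of answers received before round $\eta$. It has size at most $\kappa$, so there is a least outcome $w_\eta$ consistent with it. In round $\eta$, ask all questions of $r_h(w_\eta)$ that have not been asked yet, and fill the other stages with $*$.

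If $r_h(w_\eta)\subseteq\rho_{\eta+1}$, then by exclusivity all other outcomes conflict with $\rho_{\eta+1}$, and only dummy questions follow. It suffices to show that this happens in every transcript $\tau$.

Suppose it does not. Then each $w_\eta$ conflicts with $\rho_{\eta+1}$. By $\kappa^+$-saturation, some outcome $w$ is consistent with $\tau$. For each $\eta$ we have $w\ne w_\eta$, so the two records conflict at a question $q_\eta$. This question is asked in round $\eta$ at the latest. It is not asked earlier, because both outcomes are consistent with $\rho_\eta$. Hence the $q_\eta$ are distinct, and $w$ has at least $\kappa^+$ decisions, a contradiction.
\end{proof}

We use the following standard facts about standard Borel spaces, all from \cite{Kec}.
\begin{enumerate}
\item[(D1)] A Borel set with countable sections is a countable union of graphs of Borel maps with Borel domains (18.10).
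\item[(D2)] Countably many Borel maps into Polish spaces are continuous for some Polish topology on their common domain that has the given Borel sets (13.3, 13.11).
\item[(D3)] A Borel set whose sections have at most one point is the graph of a Borel map with Borel domain (14.12, 15.1).
\item[(D4)] A partial map with analytic graph extends to a total Borel map. Indeed, the preimages of a Borel set and of its complement are disjoint analytic sets, hence separated by a Borel set (14.7). So the map is measurable for the trace $\sigma$-algebra on its domain, and Kuratowski's extension theorem (12.2) applies.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:identify}]
If two distinct outcomes have mutually consistent records, some profile gives both records, and the transcript it generates is consistent with both. So the condition implies exclusivity. Conversely, let $\F$ be exclusive.

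(Ad topology): By (D1), there are Borel maps $b_n\colon V\to B_*$, $n\in\N$, whose non-dummy values at $v=(z,w)$ form the record $r_{h_z}(w)$. Fix Polish topologies on $Z$, $Q_*$ and $B_*$ that generate their Borel sets. By (D2), give $V$ a Polish topology for which the projection to $Z$ and all maps $b_n$ and $\q\circ b_n$ are continuous. Let $\Delta$ be the set of pairs of distinct elements of $V$ with the same first entry $z$. It is the intersection of a closed and an open subset of $V^2$, hence Polish. By exclusivity, $\Delta$ is covered by the $F_\sigma$ sets
\[
N_{mn}=\{(v,v')\in\Delta\mid \q(b_m(v))=\q(b_n(v')),\ b_m(v)\ne b_n(v')\}.
\]

(Ad resolvable sets): We write transcripts of a Borel protocol as pairs $(z,\tau)$. They form a Borel set. Call $(z,\tau)$ consistent with $v\in V$ if $v=(z,w)$ for an outcome $w$ consistent with $\tau$. This relation is Borel, as it involves countably many comparisons of the $b_n(v)$ with the $\tau_\gamma$. A Borel protocol \emph{resolves} $N\subseteq\Delta$ if no transcript is consistent with both members of a pair in $N$. We must show that $\Delta$ is resolvable.

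A countable union of resolvable sets is resolvable. To see this, run the protocols one after another. Whenever a question is due that has been asked before, ask $*$ instead and continue with the earlier answer. This is a Borel protocol of countable length, and each of its transcripts contains, as a set, a transcript of every constituent.

Let $O$ be the union of all resolvable open subsets of $\Delta$. By second countability, $O$ is a countable union of such sets, so it is resolved by some Borel protocol $\Pi$.

(Ad $O=\Delta$): Suppose that the closed set $K=\Delta\setminus O$ is non-empty. By Baire's theorem, some $N_{mn}\cap K$ has non-empty interior in $K$. So there are disjoint open sets $G,G'\subseteq V$ with
\[
\emptyset\ne K\cap(G\times G')\subseteq N_{mn}.
\]
For a transcript $\sigma=(z,\tau)$ of $\Pi$, let $G_\sigma$ and $G'_\sigma$ be the sets of elements of $G$ and $G'$ consistent with $\sigma$. A pair in $G_\sigma\times G'_\sigma$ lies in $\Delta$. It does not lie in $O$, since $\Pi$ resolves $O$. Therefore
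\[
G_\sigma\times G'_\sigma\subseteq N_{mn}.
\]
If both factors are non-empty, it follows that all the questions $\q(b_m(v))$, $v\in G_\sigma$, and $\q(b_n(v'))$, $v'\in G'_\sigma$, coincide. Call this question $\varphi(\sigma)$. It lies in $Q_{h_z}$. It is not answered in $\tau$, because $\tau$ is consistent with two conflicting answers to it.

The graph of $\varphi$ is the projection of the Borel set of all $(\sigma,q,v,v')$ with $v\in G_\sigma$, $v'\in G'_\sigma$ and $q=\q(b_m(v))$. By (D4), $\varphi$ has a Borel extension. Replace its value by $*$ wherever it lies outside $Q_{h_z}$ or is already answered in $\tau$. This keeps it Borel and changes nothing on the domain of $\varphi$.

Now append to $\Pi$ one stage at which this question is asked. For $(v,v')\in G_\sigma\times G'_\sigma$, the new answer conflicts with $b_m(v)$ or with $b_n(v')$. So the longer protocol resolves the open set $\Delta\cap(G\times G')$, which is therefore contained in $O$. But this set meets $K$, a contradiction.

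Thus $\Pi$ resolves $\Delta$. The Borel set of all $(z,\tau,w)$ such that the transcript $(z,\tau)$ is consistent with $(z,w)$ has at most one $w$ for each $(z,\tau)$. By (D3), it is the graph of a Borel map $\Phi$, which we extend by a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
The implications $3\Rightarrow1\Rightarrow2$ follow from Theorem~\ref{thm:general}. Assume~2 and take the protocol of Theorem~\ref{thm:identify}. A transcript $\tau$ given $h_z$ is countable, so it is consistent with exactly one outcome, namely $w=\Phi(z,\tau)$.

Suppose that some $b\in r_{h_z}(w)$ does not occur in $\tau$. Then $\q(b)$ is not answered in $\tau$. Let $b'\ne b$ be another answer to $\q(b)$. By $\aleph_0$-saturation, some outcome is consistent with $\tau\cup\{b'\}$. It differs from $w$ and is consistent with $\tau$, which is impossible. Hence $\tau$ contains the record of $w$.
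\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:measurable}]
In a Borel sequentialisation, $s$ generates the transcript $\tau_\gamma(z)=s(\Q_\gamma(z,\tau(z)|\gamma))$, where $s(*)=*$. Both classes of maps are closed under composition and under forming countable tuples. By induction every $\tau_\gamma$ belongs to the class, and so does $\Out(s\mid h_z)=\Phi(z,\tau(z))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:CH}]
Records are Borel sets, so each is countable or of size $2^{\aleph_0}$ (\cite[13.6]{Kec}). Suppose that $w_0\in W_\omega$ has uncountably many decisions. Let $h=\{W_\omega\}$, and let $s$ be compatible with $w_0$ given $h$.

Perform $\omega_1$ rounds as in the proof of Theorem~\ref{thm:general}, with answers given by $s$. This time choose $w_\eta$ only among outcomes with countable record, and stop if none of them is consistent with $\rho_\eta$. Let $\rho$ be the set of all answers received, so $|\rho|\le\aleph_1$. Since $w_\eta\ne w_0$, each $w_\eta$ conflicts with $\rho_{\eta+1}$. If an outcome with countable record were consistent with $\rho$, the procedure would not have stopped, and the argument given there would produce $\aleph_1$ questions in this record. So $\rho$ conflicts with all countable records.

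There are at most $2^{\aleph_0}$ other outcomes $w\in W_\omega$, and their records have size $2^{\aleph_0}>|\rho|$. By transfinite recursion, choose in these records pairwise distinct questions $q_w$ that are not answered in $\rho$. For each $w$, add to $\rho$ an answer to $q_w$ that conflicts with $w$. The result is consistent and conflicts with every outcome in $W_\omega$, contradicting Lemma~\ref{lem:criterion}.

The last claim follows from Theorem~\ref{thm:borel} and the implication $4\Rightarrow1$ in Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of the claims in Example~\ref{ex:off}]
With either information structure, this is a pseudo-extensive form by \cite[Theorem~2.6]{R}. After any history other than the one consisting of the root, finitely many decisions remain and the outcome is found by recursion.

Given the root, let a strategy choose $c_n$ at time $2^{-n}$ if told that $N(a)=n$, and $d_n$ otherwise. A compatible $a$ differs from $d=(d_n)_n$ in at most one place, so $N(a)=N(d)$. Hence $a$ must be $d$ with the entry at $N(d)$ replaced by $c_{N(d)}$. This sequence is indeed compatible.

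The first non-dummy question of a sequentialisation given the root is the same for all profiles. Since $N$ is onto, some outcome does not meet this question, and this outcome is induced by some profile. Under perfect information, the two constant sequences have no question in common, so the form is not exclusive.
\end{proof}

\begin{proof}[Proof of the claims in Example~\ref{ex:length}]
Well-posedness is \cite[Theorem~3.22]{R}. The questions are the sequences $f\in\A^\xi$ with $\xi<\alpha$. Consider a sequentialisation of length less than $\kappa^+$. When $f$ is asked, answer with an action $a$ such that no earlier question equals or extends $(f,a)$. This is possible because $|\A|>\kappa$.

The resulting transcript contains the record of an outcome $w$. If $\xi<\eta<\alpha$, then $w|\eta$ cannot have been asked before $w|\xi$, since the answer to $w|\xi$ was $w(\xi)$. So the questions $w|\xi$, $\xi<\alpha$, are asked in increasing order, and the length is at least $\alpha$.
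\end{proof}

\begin{proof}[Proof of the claims in Example~\ref{ex:omega1}]
We have $x_0(w)=\{w\}$, and $x_{n+1}(w)$ splits into two nodes of the form $x_n(\cdot)$. The maximal chains are the sets $\{W\}\cup\{x_n(w)\mid n\in\N\}$. The two choices for $\xi$ are available exactly at the moves $x_{n+1}(w)$ with $e_{\sup w}(n)=\xi$. This gives Axioms~1, 2 and~4 of \cite[Definition~1.7]{R}.

Axiom~3 asks that disjoint nodes $x_n(w)$ and $x_m(w')$ lie in disjoint choices. If $\sup w=\sup w'=\lambda$, then $w$ and $w'$ differ at some $e_\lambda(k)$ with $k\ge\max(m,n)$. If $\sup w<\sup w'$, then $w\setminus w'$ is infinite, so it contains a point whose membership is fixed in both nodes. In either case the nodes lie in the two opposite choices for one $\xi$. In particular, distinct outcomes conflict given the root. After any other history, all outcomes meet the same finitely many questions, and each combination of answers occurs exactly once.

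Given the root, the record of $w$ is the indicator function of $w$ on $\sup w$. A countable partial map from $\omega_1$ to $\{0,1\}$ extends to the indicator function of an infinite set. The initial segment of this set that is order isomorphic to $\N$ is an outcome consistent with the partial map. So the form is $\aleph_0$-saturated. But the strategy that always answers $\xi\notin w$ has no outcome.
\end{proof}

\subsection{Section~\ref{sec:3}}

For bounded Borel $f\colon B_*\to\R$, put $\bar f(b)=f(b)-\int f\,\mathrm d\beta(\q(b))$. Then $\bar f(*)=0$. A list follows $\beta$ iff $\E[Y\bar f(b_n)]=0$ for all $n$, all $f$ and all bounded $\ms G_n$-measurable $Y$. By inspection of the generators,
\begin{equation}\label{eq:nested}
E\cap\{m\prec n\}\in\ms G_n\qquad\text{for all }E\in\ms G_m\vee\sigma(b_m).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:resample}]
Let $\tau$ be the transcript obtained against the list. Write $\ms T_\gamma=\sigma(\tau|\gamma)$, and write $\Q_\gamma$ for the question asked at stage $\gamma$, which is $\ms T_\gamma$-measurable. Let
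\[
E_{n,\gamma}=\{b_n\ne*\text{ and }\q(b_n)\ne\Q_\delta\text{ for all }\delta<\gamma\}.
\]
We prove the following statement by induction on $\gamma$.
\begin{quote}
$(H_\gamma)$\quad $\E[Y\bar f(b_n)]=0$ for all $n$, all $f$ and all bounded $\ms G_n\vee\ms T_\gamma$-measurable $Y$ vanishing outside $E_{n,\gamma}$.
\end{quote}
$(H_0)$ holds by hypothesis.

(Ad limit stages): Let $\gamma\le\delta<\lambda$ with $\lambda$ a limit, and let $G$ be bounded and $\ms G_n\vee\ms T_\gamma$-measurable. By $(H_\delta)$, $\E[G1_{E_{n,\delta}}\bar f(b_n)]=0$. As $\delta\uparrow\lambda$ along a sequence, $E_{n,\delta}$ decreases to $E_{n,\lambda}$. Dominated convergence and a monotone class argument give $(H_\lambda)$.

(Ad successor stages): Assume $(H_\gamma)$. The events $C_m=\{\Q_\gamma=\q(b_m)\ne*\}$ are disjoint and belong to $\ms G_m\vee\ms T_\gamma$. Since questions are not repeated, $C_m\subseteq E_{m,\gamma}$. Let $C$ be the complement of their union. For bounded Borel $g$,
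\begin{equation}\label{eq:split}
\bar g(\tau_\gamma)=\sum_m1_{C_m}\bar g(b_m)+1_C\,\bar g(\psi(\Q_\gamma,U_\gamma)).
\end{equation}
The last term has conditional mean zero given the ordered list and $\ms T_\gamma$, because $U_\gamma$ is independent of both. Together with $(H_\gamma)$, this shows that
\begin{equation}\label{eq:step}
\E[\bar g(\tau_\gamma)\mid\ms T_\gamma]=0.
\end{equation}

Note that $E_{n,\gamma+1}=E_{n,\gamma}\setminus C_n$ lies in $\ms G_n\vee\ms T_\gamma$. For $(H_{\gamma+1})$ it therefore suffices to show $\E[Yg(\tau_\gamma)\bar f(b_n)]=0$ for bounded $\ms G_n\vee\ms T_\gamma$-measurable $Y$ vanishing outside $E_{n,\gamma+1}$. The difference $g(\tau_\gamma)-\bar g(\tau_\gamma)$ is almost surely a function of $\Q_\gamma$. So by $(H_\gamma)$ we may replace $g$ with $\bar g$.

Insert \eqref{eq:split}. The last term contributes zero as before, and so does the term $m=n$, since $Y1_{C_n}=0$. For $m\ne n$, split the term according to the order of $m$ and $n$:
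\[
\E\Big[\big(Y1_{C_m}1_{\{m\prec n\}}\bar g(b_m)\big)\,\bar f(b_n)\Big]
+\E\Big[\big(Y1_{C_m}1_{\{n\prec m\}}\bar f(b_n)\big)\,\bar g(b_m)\Big].
\]
By \eqref{eq:nested}, the first factor in parentheses is $\ms G_n\vee\ms T_\gamma$-measurable, and it vanishes outside $E_{n,\gamma}$. The second is $\ms G_m\vee\ms T_\gamma$-measurable and vanishes outside $E_{m,\gamma}$. Both expectations are zero by $(H_\gamma)$. As the $C_m$ are disjoint, we may sum over $m$, and $(H_{\gamma+1})$ follows.

Thus \eqref{eq:step} holds at every stage. It says that the conditional law of $\tau_\gamma$ given $\tau|\gamma$ is $\beta(\Q_\gamma)$. By transfinite induction, this determines the law of $\tau$, and a sampled transcript has the same property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
(Ad 1): The sampled outcome is a Borel function of $z$ and $(U_\gamma)_\gamma$, so $z\mapsto\mu_z^\beta$ is a Borel kernel. Given two Borel sequentialisations, sample the first and run the second against its transcript. By Lemma~\ref{lem:resample}, the second transcript also has the sampled law. The two transcripts are consistent with each other, hence so are the records they contain. By exclusivity, they yield the same outcome.

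(Ad uniqueness in 2 and 3): Let $\F$ be exclusive, let $\mu$ be an outcome law of $\beta$ given $h_z$, and let $w$ have law $\mu$. Run the protocol of Theorem~\ref{thm:identify} against the list $(b_n(z,w))_n$. The transcript $\tau$ is consistent with $w$, so $w=\Phi(z,\tau)$ almost surely. By Lemma~\ref{lem:resample}, the law of $\tau$ does not depend on $\mu$. Hence $\mu$ is uniquely determined.

(Ad existence in 3): Let $\F$ be well-posed. Fix $z$, sample a Borel sequentialisation, and put $w=\Phi(z,\tau)$. Let $Y$ be a bounded $\ms G_n$-measurable function on $\bigcap h_z$, and write $\Q_\gamma$ for the question asked at stage $\gamma$. Since $\tau$ contains the record of $w$,
\[
Y(w)\,\bar f(b_n(z,w))=\sum_\gamma Y(w)\,1_{\{\q(b_n(z,w))=\Q_\gamma\ne*\}}\,\bar f(\tau_\gamma),
\]
with at most one non-zero term. We show that each term has mean zero.

Fix $\gamma$ and condition on $\tau|\gamma=\theta$, where $q=\Q_\gamma(z,\theta)\ne*$. Put $Y_q=Y1_{\{\q(b_n)=q\}}$. For an answer $a$ to $q$, let $\tau^a$ be a sampled transcript of the remainder of the protocol after $(\theta,a)$, and let
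\[
m(a)=\E\big[Y_q(\Phi(z,(\theta,a,\tau^a)))\big].
\]
The conditional mean of the term is $\int m(a)\bar f(a)\,\beta(q)(\mathrm da)$. It is therefore enough to show that $m$ is constant.

Let $a,a'$ be answers to $q$. Sample $\tau^a$, and obtain $\tau^{a'}$ by running the remainder after $(\theta,a')$ against $\tau^a$. By Lemma~\ref{lem:resample}, $\tau^{a'}$ has the right law. Almost surely, $\theta\cup\tau^a\cup\tau^{a'}$ is consistent and does not answer $q$. So there are profiles $s,s'$ that give these answers, agree on $Q_{h_z}\setminus\{q\}$, and satisfy $s(q)=a$ and $s'(q)=a'$. They generate $(\theta,a,\tau^a)$ and $(\theta,a',\tau^{a'})$, respectively.

If one of their outcomes has a decision with number $n$ and question $q$, then by Lemma~\ref{lem:deviation} the other has the same decision, with the same preceding decisions and answers. All generators of $\ms G_n$ then agree on the two outcomes. In every case, therefore, $Y_q$ takes the same value on both, and $m(a)=m(a')$. Thus $\mu_z^\beta$ is an outcome law.

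(Ad the converses in 2 and 3): Let $\rho$ be a countable consistent set of answers to questions in $Q_{h_z}$. Modify any behaviour profile so that it gives the answers in $\rho$ with probability one, and call the result $\beta^\rho$. It is again a Borel kernel.

If $w\ne w'$ have mutually consistent records, let $\rho$ be the union of these records. Then $\delta_w$ and $\delta_{w'}$ are both outcome laws of $\beta^\rho$. So uniqueness in law implies exclusivity. For arbitrary $\rho$, almost every outcome under an outcome law of $\beta^\rho$ is consistent with $\rho$. So existence in law implies $\aleph_0$-saturation. Theorem~\ref{thm:borel} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nature}]
Let $\mu$ be an outcome law of $\beta$, and let $M$ be a continuous local martingale. After subtracting $M_0$ and stopping, we may assume that $M_0=0$ and $|M|\le\frac12$, and it suffices to show $M_\infty=0$.

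Each $t_n$ is a stopping time. Let $Y$ be bounded and $\ms G_n$-measurable. Since $m\prec n$ implies $t_m\le t_n$, the variable $Y\bar f(b_n)$ is measurable at time $t_n$, and it vanishes on $\{t_n=\infty\}$. Conversely, $t_m\le u<t_n<\infty$ implies $m\prec n$, so that
\[
E\cap\{u<t_n<\infty\}\in\ms G_n\qquad\text{for all }E\in\ms H_u.
\]
By left-continuity of $M$ and $M_0=0$, the variable $M_{t_n}1_{\{t_n<\infty\}}$ is therefore $\ms G_n$-measurable up to null sets. Optional stopping yields
\[
\E_\mu[M_\infty Y\bar f(b_n)]=\E_\mu[M_{t_n}1_{\{t_n<\infty\}}Y\bar f(b_n)]=0.
\]
Hence the probability measure $(1+M_\infty)\,\mu$ is also an outcome law of $\beta$. By Theorem~\ref{thm:law}(2), it equals $\mu$, and so $M_\infty=0$ almost surely.
\end{proof}

\end{document}
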